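\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Du}{D^{\mathrm u}}
\newcommand{\Ds}{D^{\mathrm s}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The supersingular locus with parahoric level structure]
{The dimension of the supersingular locus\\ with parahoric level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
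Let $\cS_J$ be the supersingular locus in the Siegel moduli space of genus $g$
with parahoric level structure of type $J\subseteq\{0,\dots,g\}$. We compute
$\dim\cS_J$ exactly, in odd as well as in even genus, whenever the largest gap
$K$ of $J$ is at most a fixed multiple of $g$. The dimension is the larger of
two explicit expressions, and it can exceed that of every supersingular
Kottwitz-Rapoport stratum. We also show that $\cS_J$ is not equidimensional if
$g\ge 3K+9$.
\end{abstract}

\maketitle

\section{Introduction}

Let $I=\{0,\dots,g\}$, let $J\subseteq I$ be non-empty, and let $\cA_J$ be the
Siegel moduli space in characteristic $p$ with parahoric level structure of type
$J$. G\"ortz and Hoeve \cite{GH} described the Kottwitz-Rapoport (KR) strata
contained in its supersingular locus $\cS_J$. They asked for the dimension of
$\cS_J$, and they expected that $\cS_J$ is usually not equidimensional.

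For $J=\{0\}$ the dimension is $\lfloor g^2/4\rfloor$, by Li and Oort \cite{LO}.
For $J=I$, G\"ortz and Yu \cite{GY} proved that it is $g^2/2$ if $g$ is even, and
that it lies between $g(g-1)/2$ and $(g^2-1)/2$ if $g$ is odd. For $g=2$ see
\cite{Yu}, \cite{SYZ}. The general dimension formulas of He and Yu \cite{HY} and
of Sadhukhan \cite{Sa} need genericity hypotheses on the cocharacter which
exclude the Siegel case.

Write $J=\{j_1<\dots<j_r\}$, put $j_0=0$ and $j_{r+1}=g$, and let
\[
k=(k_0,\dots,k_r),\quad k_a=j_{a+1}-j_a,\qquad
K=\max(2k_0,k_1,\dots,k_{r-1},2k_r).
\]
Put $s(m)=\lfloor m(m+1)/6\rfloor$ for $m\ge0$ and $s(m)=0$ for $m<0$. For a
vector $h=(h_0,\dots,h_r)$ of non-negative integers with sum $|h|$, define
\[
\Du(h)=\binom{|h|}2-\sum_{a=0}^r\binom{h_a}2+\sum_{a=1}^{r-1}
\Big[s\Big(h_a-\sum_{b<a}h_b\Big)+s\Big(h_a-\sum_{b>a}h_b\Big)\Big].
\]
If $|h|=2n$ and $h_0,h_r\le n$, define
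\[
\Ds(h)=2n^2-h_0^2-h_r^2-\min\Big(\sum_{a=1}^{r-1}
\Big[\binom{\alpha_a}2+\binom{\beta_a}2\Big]+\sum_{a<b}\beta_a\alpha_b\Big),
\]
where the minimum is over all integers $\alpha_a,\beta_a\ge0$ $(0<a<r)$ with
$\alpha_a+\beta_a=h_a$ and $h_0+\sum\alpha_a=n$. If $|h|=2n+1$ and
$h_0,h_r\le n$, define
\[
\Ds(h)=n+\max_{a:\,h_a>0}\Ds(h-\mathbf e_a),
\]
where $\mathbf e_a$ is the $a$-th unit vector. The superscripts refer to the
unitary and the symplectic flag varieties found in $\cS_I$ in \cite{GY}. We prove
the following.

\begin{enumerate}
\item There is an absolute constant $c>0$ such that
\[
\dim\cS_J=\max\big(\Du(k),\Ds(k)\big)\qquad\text{whenever }K\le cg
\]
(Theorem \ref{main}). As $g$ grows, this covers all but an exponentially small
proportion of the types $J$.
\item For all $g$ and $J$, the dimension of $\cS_J$ is
$\frac12(g^2-\sum k_a^2)+O(K^2)$ if $g$ is odd, and
$\frac12(g^2+g-\sum k_a^2)+O(K^2)$ if $g$ is even (Corollary \ref{uniform}).
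\item If $g\ge3K+9$, then $\cS_J$ is not equidimensional (Theorem \ref{nonequi}).
\end{enumerate}

To prove (1), we intersect chains of Dieudonn\'e lattices with a maximal
isotropic sub-isocrystal. This is the reduction to a Levi subgroup of G\"ortz,
Haines, Kottwitz and Reuman \cite{GHKR}, carried over to mixed characteristic by
Zhu \cite{Zhu}. It leads to an extremal problem for periodic families of
intervals. In odd genus the unipotent radical is not abelian, and its commutator
imposes quadratic equations which have to be controlled exactly. We solve the
extremal problem by the stability method of extremal combinatorics \cite{Si},
using limits of the kind studied for permutations in \cite{HKMRS}.

This does not settle the question of \cite{GH} completely. The constant $c$ comes
from a compactness argument and we have not computed it. If $K>cg$, then (2) says
nothing and the exact dimension remains open in general. Some hypothesis is
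necessary in (1), as $J=\{0\}$ shows.

\section{Preliminaries and notation}

We work with perfect schemes over $\overline{\mathbb F}_p$. Let $L$ be the
fraction field of $W(\overline{\mathbb F}_p)$, with valuation $\ord$. Put
$n=\lfloor g/2\rfloor$ and $x_+=\max(x,0)$.

\subsection{Chains of Dieudonn\'e lattices}
Let $(N,F)$ be the supersingular isocrystal of height $2g$, with its symplectic
form satisfying $\langle Fx,Fy\rangle=p\langle x,y\rangle^\sigma$, and let
$V=pF^{-1}$. Put $\tilde J=\pm J+2g\ZZ$. Let $\cX_J$ be the space of decreasing
lattice chains $\Lambda=(\Lambda_j)_{j\in\tilde J}$ in $N$ such that
$\Lambda_j/\Lambda_{j'}$ has length $j'-j$ for $j<j'$, and
\[
\Lambda_{j+2g}=p\Lambda_j,\qquad \Lambda_j^\vee=\Lambda_{-j},\qquad
F\Lambda_j\subseteq\Lambda_j .
\]
By duality such a chain is also $V$-stable. By Rapoport-Zink uniformization
\cite[Ch.~6]{RZ}, the same dimensions occur among the irreducible components of
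$\cS_J$ and of $\cX_J$.

\subsection{Blocks}
A \emph{block} is an interval between two consecutive elements of $\tilde J$. We
identify a block with its midpoint, and call its length its \emph{size}. All
sizes are at most $K$. The blocks in $[0,g]$ are $z_a=(j_a+j_{a+1})/2$, of size
$k_a$, for $0<a<r$, together with $z_0=0$, of size $2k_0$, and $z_r=g$, of size
$2k_r$, when these sizes are positive.

A periodic chain $\Lambda$ is encoded by a function $\nu_\Lambda$. For $v\neq0$,
the value $\nu_\Lambda(v)$ is the block such that $v\in\Lambda_j$ if and only if
$j<\nu_\Lambda(v)$. We have $\nu_\Lambda(pv)=\nu_\Lambda(v)+2g$. A basis is
\emph{adapted} to $\Lambda$ if every $\Lambda_j$ is spanned by multiples of the
basis vectors. Any two chains have a common adapted basis.

\subsection{Local models}\label{lm}
Let $\Lambda^+$ be a periodic chain of Dieudonn\'e lattices in a supersingular
isocrystal of height $2n$. Let $Y$ be the dimension of the orbit of
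$V^{-1}\Lambda^+$ under the stabilizer of $\Lambda^+$ in $\mathrm{GL}_{2n}(L)$.
(The orbit of $V\Lambda^+$ has the same dimension.) We use two facts. First, by
the local model diagram \cite[Ch.~3]{RZ}, the locus of chains for which
$(\Lambda^+,V^{-1}\Lambda^+)$ is in this relative position has dimension at most
$Y$. Second, $Y\le n^2$, because the local model for $\mathrm{GL}_{2n}$ and
$(1^{(n)},0^{(n)})$ is flat of relative dimension $n^2$ \cite{Go}.

\section{Reduction to families of intervals}

Fix a decomposition $N=N^+\oplus N^0\oplus N^-$ into sub-isocrystals, where
$N^\pm$ are isotropic of height $2n$ and dual to each other, and $N^0$ is
orthogonal to both. So $N^0$ has height $0$ or $2$. Let $U$ be the group of
$L$-points of the unipotent radical of the stabilizer of $N^+$. By the Iwasawa
decomposition, the chains with given associated graded
$\Lambda^+\oplus\Lambda^0\oplus\Lambda^-$ form the $U$-orbit of this split chain.
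The graded of a point of $\cX_J$ lies in $\cX_J$, and $\Lambda^-$ is determined
by $\Lambda^+$.

If $g$ is odd, the Dieudonn\'e lattices in $N^0$ are the $F^iD^0$, where $D^0$ is
self-dual. For $j\in J$ we have $\Lambda^0_j\in\{D^0,FD^0\}$. So the possible
chains $\Lambda^0$ correspond to the blocks $w\in[0,g]$, with $\Lambda_j^0=D^0$
for $-w<j<w$ and $\Lambda_j^0=FD^0$ for $w<j<2g-w$.

Let $\Omega$ be the multiset in which every block has its size as multiplicity.
If $g$ is odd, we remove from it one copy of $w+2g\ZZ$ and one copy of
$-w+2g\ZZ$.

Choose a basis $e_1,\dots,e_{2n}$ of $N^+$ adapted to $\Lambda^+$ and
$V^{-1}\Lambda^+$, and put $x_i=\nu_{\Lambda^+}(e_i)$,
$y_i=\nu_{\Lambda^+}(Ve_i)$. The relative position of the two chains is given by
the multiset
\[
\cM=\{(x_i+2gm,\;y_i+2gm)\ :\ 1\le i\le2n,\ m\in\ZZ\},
\]
which we call the \emph{pattern}. Its elements $(x,y)$ are \emph{intervals}, with
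\emph{start} $x$ and \emph{end} $y$. It has the following properties.
\begin{enumerate}
\item[(P1)] Every interval satisfies $x\le y\le x+2g$.
\item[(P2)] Every block $x$ is a start as often as it is an end, say $c_x$ times,
and $c_x+c_{-x}$ is the multiplicity of $x$ in $\Omega$.
\item[(P3)] Every real number which is not a block lies in exactly $n$ intervals.
\end{enumerate}
Property (P3) says that $V^{-1}\Lambda_j^+/\Lambda_j^+$ has length $n$.

Put $\cM^*=\{(-y,-x):(x,y)\in\cM\}$. Counting modulo simultaneous translation by
$2g\ZZ$, define
\begin{align*}
Y&=\#\{((x,y),(x',y'))\in\cM\times\cM: x'\le x,\ y<y'\},\\
X&=\#\{((x,y),(x',y'))\in\cM\times\cM^*: x'\le x,\ y<y'\},\\
\Delta&=\#\{((x,y),o)\in\cM\times g\ZZ: x<o\le(x+y)/2\}.
\end{align*}
Comparing the matrix entries allowed by the two stabilizers shows that $Y$ is the
orbit dimension of \ref{lm}.

By (P3), exactly $2n^2$ pairs in $\cM\times\cM^*$ satisfy $x'\le x<y'$, and
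exactly $2n^2$ satisfy $x<y'\le y$. Hence
\begin{equation}\label{twoX}
\#\{x'\le x<y'\le y\}=2n^2-X,\qquad \#\{x<x',\ y'\le y\}=X.
\end{equation}
Order the endpoints of $\cM$ against those of $\cM^*$ by position, putting the
endpoint of $\cM^*$ first in case of a tie. Then $2X$ is the number of pairs in
$\cM\times\cM^*$ which are \emph{nested}, meaning that their starts and their
ends come in opposite orders.

If $g$ is even, put $\kappa=0$. If $g$ is odd, consider the bipartite graph on
\[
A_1=\{(x,y)\in\cM:-w\le x<w\le y\},\quad
A_2=\{(x',y')\in\cM:w\le x'<2g-w\le y'\},
\]
in which $(x,y)$ and $(x',y')$ are adjacent if $x+y'<2g$ and $x'+y<2g$. Let
$\kappa$ be the largest size of a set of pairwise non-adjacent vertices.

\begin{prop}\label{fibre}
Let $\Lambda\in\cX_J$ be a split chain. The points of $\cX_J$ with associated
graded $\Lambda$ form a subscheme of dimension
$n^2-\frac12X+\frac12\Delta+\kappa$.
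\end{prop}

\begin{proof}
Let $S\subset U$ be the stabilizer of $\Lambda$, let
$\cU=\{u\in U:uF\Lambda\subseteq\Lambda\}$, and let $\theta(u)=FuF^{-1}$. The
subscheme in question is $\{u:u^{-1}\theta(u)\in\cU\}/S$.

We first show that it has the same dimension as $S\backslash\cU$; compare
\cite[\S5]{GHKR}. Choose a split self-dual lattice $D$ with $F^2D=pD$, and let
$U(0)$ be the common stabilizer in $U$ of all $F^iD$. Let $U(m)$ be its conjugate
by $(p^m,1,p^{-m})$. These groups are $\theta$-stable and exhaust $U$. For
$m\ll0$ and $m'$ large, $U(m)$ contains $\cU$, and $U(m')$ is normal in $U(m)$
and contained in $S$. The Lang map $u\mapsto u^{-1}\theta(u)$ of the connected
group $U(m)/U(m')$ is finite and surjective. This proves the claim.

Let $(f_i)$ be the basis of $N^-$ dual to $(e_i)$. Since
$(F\Lambda_j)^\vee=F\Lambda_{-j-2g}$, we have
\[
\nu_\Lambda(f_i)=2g-x_i,\qquad \nu_{F\Lambda}(f_i)=2g-y_i.
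\]
If $g$ is odd, choose a basis $d_1,d_2$ of $D^0$ with $d_2\in FD^0$ and
$\langle d_1,d_2\rangle=1$. On $d_1,d_2$ the function $\nu_\Lambda$ takes the
values $w,\,2g-w$, and $\nu_{F\Lambda}$ takes the values $-w,\,w$. The elements
of $U$ are given by $ue_i=e_i$ and
\[
ud_1=d_1+\sum\xi_ie_i,\quad ud_2=d_2+\sum\eta_ie_i,\quad
uf_j=f_j+\eta_jd_1-\xi_jd_2+\sum_i\zeta_{ij}e_i,
\]
subject to
\begin{equation}\label{heis}
\zeta_{ij}-\zeta_{ji}=\xi_i\eta_j-\xi_j\eta_i.
\end{equation}
For even $g$, omit $d_1,d_2$ and put $\xi=\eta=0$. Write $v=2g\cdot\ord$. Then
$S$ is defined by
\[
x_i+x_j+v(\zeta_{ij})\ge2g,\qquad x_i+v(\xi_i)\ge w,\qquad x_i+v(\eta_i)\ge2g-w,
\]
and $\cU$ is defined by $x_i+y_j+v(\zeta_{ij})\ge2g$ together with
\[
x_i+v(\xi_i)\ge-w,\quad y_i+v(\xi_i)\ge w,\quad
x_i+v(\eta_i)\ge w,\quad y_i+v(\eta_i)\ge2g-w.
\]

Fix $(\xi,\eta)$. If \eqref{heis} has a solution $\zeta$ allowed in $\cU$, then
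these solutions form a coset of a lattice. Its length over the corresponding
lattice for $S$ is
\[
\#\{(i,j,m):i\le j,\ x_i+x_j<2gm\le\min(x_i+y_j,x_j+y_i)\}.
\]
The triples with $i=j$ are counted by $\Delta$. Without the condition $i\le j$
there are $2n^2-X$ triples, by \eqref{twoX} with $(x',y')=(2gm-y_j,2gm-x_j)$. So
the length is $n^2-\frac12X+\frac12\Delta$. This settles the even case.

Let $g$ be odd, and scale the $e_i$ so that $-w\le x_i<2g-w$. The conditions on
$\xi_i$ for $\cU$ and for $S$ agree unless $(x_i,y_i)\in A_1$. In that case they
read $\ord\xi_i\ge0$ and $\ord\xi_i\ge1$. The same holds for $\eta_j$ and $A_2$.
Equation \eqref{heis} is solvable exactly when its right hand side lies in
\[
\mathfrak a_{ij}=\{\zeta\in L:\max(x_i+y_j,x_j+y_i)+v(\zeta)\ge2g\}.
\]
If one of $\xi_i,\eta_j$ satisfies the condition for $S$, then adding two of the
inequalities above gives $\xi_i\eta_j\in\mathfrak a_{ij}$. Otherwise the $i$-th
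interval is in $A_1$, the $j$-th is in $A_2$, and $\xi_i\eta_j$ is a unit. Then
$\xi_j\eta_i\in\mathfrak a_{ij}$, while $\xi_i\eta_j\in\mathfrak a_{ij}$ if and
only if the two intervals are not adjacent. So modulo $S$, the possible
$(\xi,\eta)$ form the subvariety of $\mathbb A^{A_1}\times\mathbb A^{A_2}$ given
by $\xi_i\eta_j=0$ for all adjacent pairs. It has dimension $\kappa$.
\end{proof}

Together with \ref{lm}, the proposition shows that for some pattern
\begin{equation}\label{upper}
\dim\cX_J\le n^2+Y-\tfrac12X+\tfrac12\Delta+\kappa.
\end{equation}

\begin{lem}\label{kappa}
Let $g$ be odd. Define $A_1^\circ\subseteq A_1$ by $y<2g-w$, and
$A_2^\circ\subseteq A_2$ by $y'<2g+w$. Then $|A_1^\circ|=|A_2^\circ|$ and
$\kappa\ge n$. If some matching covers all but $m$ vertices of $A_1^\circ$, then
$\kappa\le n+m$.
\end{lem}

\begin{proof}
The $n$ intervals with $x<2g-w\le y$ are those of
$A_2\cup(A_1\setminus A_1^\circ)$. The $n$ intervals with $x<w\le y$ are, up to
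translation, those of $A_1\cup(A_2\setminus A_2^\circ)$. Therefore
$|A_1|+|A_2|=n+|A_1^\circ|=n+|A_2^\circ|$, which gives the first and the last
assertion. The set $A_1\cup(A_2\setminus A_2^\circ)$ contains no edge, because
$x+y'\ge2g$ there.
\end{proof}

\section{The lower bound}

In this section and the next, $K/g$ is assumed to be sufficiently small. Put
$\delta=g/100$ and $Q_i=[ig/2,(i+1)g/2]$ for $i\in\ZZ$. Let $h=k$ if $g$ is even,
and $h=k-\mathbf e_a$ if $g$ is odd and $w=z_a$.

\begin{defn}
A \emph{system} $C$ is a decomposition of $\Omega$ into multisets $C_i$
$(i\in\ZZ)$ of $n$ elements each, such that $C_{i+4}=C_i+2g$, $C_{-1-i}=-C_i$,
and every element of $C_i$ is within distance $\delta$ of $Q_i$.
\end{defn}

Let $\eps\in\{0,1\}$. The $C_i$ with $i\equiv\eps\pmod 2$ will be the endpoints
of a pattern; let $c_x$ be the multiplicity of $x$ in their union. A pair
$(x,x')\in C_i\times C_{i+1}$ is an \emph{inversion} if $x'<x$, or if $x'=x$ and
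$i\equiv\eps$. Let $\Inv(C)$ be the number of inversions with $0\le i\le3$. Put
\begin{align*}
\Delta_0(C)&=\#\{x\in C_0:x<0\}+\#\{x\in C_1:x>g\},\\
\Delta_1(C)&=\#\{x\in C_0:x>0\}+\#\{x\in C_1:x<g\},\\
E_\eps(C)&=n^2+2\binom n2-\sum_{x\bmod 2g}\binom{c_x}2
-\tfrac12\Inv(C)+\tfrac12\Delta_\eps(C).
\end{align*}

\begin{lem}\label{values}
Let $\lambda$ be the number of negative elements of $C_0$. Then
\[
E_0(C)\le\Du(h),\qquad E_1(C)\le\Ds(h)-(h_0+1)\lambda .
\]
The values $\Du(h)$ and $\Ds(h)$ are attained by systems in which every $C_i$ is
within distance $O(K)$ of $Q_i$.
\end{lem}

\begin{proof}
The block $0$ occurs $h_0$ times in each of $C_{-1},C_0$, and $g$ occurs $h_r$
times in each of $C_1,C_2$. For $0<a<r$ let $\lambda_a,\alpha_a,\beta_a,\rho_a$
be the multiplicities of $z_a$ in $C_{-1},C_0,C_1,C_2$. Their sum is $h_a$, at
most two consecutive ones are non-zero, and $h_0+\sum(\lambda_a+\alpha_a)=n$. We
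have
\[
\sum_{x\bmod2g}\binom{c_x}2=\binom{h_0}2+\binom{h_r}2+\sum_a\Big[
\binom{\lambda_a}2+\binom{\alpha_a}2+\binom{\beta_a}2+\binom{\rho_a}2\Big].
\]
By symmetry $C_0\times C_1$ and $C_2\times C_3$ contain equally many inversions.
They contribute $\sum_{a\le b}\beta_a\alpha_b$ to $\frac12\Inv(C)$ if $\eps=0$,
and $\sum_{a<b}\beta_a\alpha_b$ if $\eps=1$. The remaining inversions lie near
$0$ or near $g$. We treat those near $0$; the others are symmetric.

Let $\eps=0$. The inversions in $C_{-1}\times C_0$ correspond to the ordered
pairs in $C_0$ with negative sum. Half their number, minus $\lambda/2$, is the
number of two-element subsets of $C_0$ with negative sum. This number is
$\sum_a\big[\binom{\lambda_a}2+\lambda_a\sum_{b<a}h_b\big]$. With
$\psi(l,m)=lm-l(3l-1)/2$ we obtain
\begin{multline*}
E_0(C)=\binom{2n}2-\sum_{a=0}^r\binom{h_a}2-\sum_{a<b}\beta_a\alpha_b\\
+\sum_{a=1}^{r-1}\Big[\psi\Big(\lambda_a,h_a-\sum_{b<a}h_b\Big)
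+\psi\Big(\rho_a,h_a-\sum_{b>a}h_b\Big)\Big].
\end{multline*}
Now $\max_{l\ge0}\psi(l,m)=(m-1)_++(m-4)_++\dots=s(m)$, so $E_0(C)\le\Du(h)$. For
equality, take the smallest optimal $\lambda_a,\rho_a$, which vanish outside
distance $O(K)$ of $0$ and $g$ respectively, and choose $\alpha,\beta$ with
$\beta_a\alpha_b=0$ for $a<b$.

Let $\eps=1$. Now the inversions in $C_{-1}\times C_0$ correspond to the ordered
pairs in $C_0$ with sum $\le0$. Together with the first term of $\Delta_1$ they
contribute $n/2-P$ to $E_1(C)$, where $P$ is the number of unordered pairs in
$C_0$, repetition allowed, with sum $\le0$. We have
\[
P\ge\binom{h_0+1}2+(h_0+1)\lambda+\sum_a\lambda_a\alpha_a,
\]
with equality if $\lambda=0$. Using $(\lambda_a+\alpha_a,\beta_a+\rho_a)$ in the
definition of $\Ds(h)$ gives the stated inequality.

Conversely, take a minimizer $(\alpha,\beta)$ in that definition. Suppose $a<b$
and $\beta_a\alpha_b>0$. Move one unit from $\beta_a$ to $\alpha_a$ and one from
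$\alpha_b$ to $\beta_b$. The binomial terms grow by at most $2K$, and the last
sum drops by at least $h_{a+1}+\dots+h_{b-1}$. Hence $z_b-z_a=O(K)$. As
$h_0+\sum\alpha_a=n$, it follows that
\begin{equation}\label{local}
\beta_a=0\ \text{ if } z_a<g/2-O(K),\qquad \alpha_a=0\ \text{ if } z_a>g/2+O(K).
\end{equation}
So $(\alpha,\beta)$, with $\lambda_a=\rho_a=0$, defines a system with
$E_1(C)=\Ds(h)$.
\end{proof}

Let $\Sigma_i$ be the segment $\{(x,(i+\frac32)g-x):x\in Q_i\}$. An interval is
\emph{regular of index $i$} if both its coordinates are within $\delta$ of those
of a point of $\Sigma_i$. Its start is then near $Q_i$, its end is near
$Q_{i+2}$, and
\begin{equation}\label{sum}
|x+y-(i+\tfrac32)g|\le2\delta .
\end{equation}
By \eqref{sum}, a regular interval of index $0,1,2,3$ contributes to $\Delta$ if
and only if $x<0$, $x<g$, $x<g$, $x<2g$, respectively. Since $C_2=2g-C_1$ and
$C_3=2g-C_0$, these are the conditions counted by $\Delta_\eps(C)$.

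\begin{prop}\label{lower}
We have $\dim\cX_J\ge\max(\Du(k),\Ds(k))$.
\end{prop}

\begin{proof}
Let $C$ be one of the optimal systems of Lemma \ref{values}. Choose a lattice
$D\subset N^+$ with $V^2D=pD\subset VD\subset D$, and put $D_l=V^lD$. Consider
the periodic chains $\Lambda^+$ obtained by choosing, for $l=0,1$, a flag in the
$n$-dimensional space $D_l/D_{l+1}$ whose jumps are indexed by the multiset
$C_{\eps+2l}$. They consist of Dieudonn\'e lattices. They form a product of two
flag varieties, of dimension $2\binom n2-\sum\binom{c_x}2$, and each of them
extends to a split point of $\cX_J$.

On a dense open subset, the flag in $D_l/D_{l+1}$ is in general position to the
inverse image under $V$ of the next flag, for all $l$. There the pattern joins
the elements of $C_i$, in increasing order, to those of $C_{i+2}$, in decreasing
order, for $i\equiv\eps$. All its intervals are regular, so
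$\Delta=\Delta_\eps(C)$. In a nested pair in $\cM\times\cM^*$, either the starts
or the ends form an inversion, so $X\le\Inv(C)$. Proposition \ref{fibre} gives
\[
\dim\cX_J\ge E_\eps(C)+\kappa .
\]
This is the assertion for even $g$. For odd $g$ it gives the bound $\Ds(k)$,
because $w$ is arbitrary and $\kappa\ge n$.

Finally let $g$ be odd and $\eps=0$. Choose $w=z_a$ with $j_a\le n<j_{a+1}$. In
the optimal system all elements of $C_0$ are $\le w$ and all elements of $C_1$
are $\ge w$. So every interval of index $0$ or $2$ lies in $A_1$ or $A_2$
respectively, except for the $k_a-1$ intervals which start at $w$ or $2g-w$.
There are no edges, since $x+y+x'+y'>4g$ by \eqref{sum}. Thus
$\kappa=2n-(k_a-1)$. Moreover
\begin{equation}\label{insert}
\Du(k-\mathbf e_a)+2n-(k_a-1)=\Du(k)\qquad\text{if }g/10\le z_a\le9g/10,
\end{equation}
because the terms $s(\cdot)$ only involve blocks within $O(K)$ of $0$ or $g$.
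\end{proof}

\section{The upper bound}

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that $\dim\cS_J=\max(\Du(k),\Ds(k))$ for
all $p$, $g$ and $J$ with $K\le cg$.
\end{thm}

Suppose not. Then there is a sequence of counterexamples with $K/g\to0$, and
hence $g\to\infty$. The symbols $o$ and $O$ refer to this sequence, and we pass
to subsequences freely. For each term choose a pattern satisfying \eqref{upper}.
By Proposition \ref{lower}, it suffices to show that the right hand side of
\eqref{upper} is eventually at most $\max(\Du(k),\Ds(k))$.

Translation by $g$ replaces $J$ by $g-J$ and $w$ by $g-w$. It changes none of
$Y,X,\Delta,\kappa,\Du,\Ds$. So for odd $g$ we may assume $w\le g/2$.

We have $\Du(k)\ge g(g-K)/2$, $Y\le n^2$ and $\Delta,\kappa\le 2n$. Hence
\eqref{upper} and Proposition \ref{lower} give
\begin{equation}\label{near}
Y=g^2/4-o(g^2),\qquad X=o(g^2).
\end{equation}
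Give mass $1/g$ to each point $(x/g,y/g)$ with $(x,y)\in\cM$. Along a subsequence
these measures converge vaguely to a measure $\mu$ on the strip $0\le y-x\le2$.
It is invariant under translation by $(2,2)$ and has mass $1$ per period. Let
$\mu^*$ be the limit obtained from $\cM^*$. By (P2), both marginals of $\mu$
equal $\varphi(t)\,dt$ for a function $\varphi\ge0$ with
$\varphi(t)+\varphi(-t)=1$. By (P3), the set $\{x<t<y\}$ has measure $\frac12$
for every $t$, under both $\mu$ and $\mu^*$.

\begin{lem}\label{limit}
There is an $\eps\in\{0,1\}$ such that $\mu$ is the sum of the uniform measures
of mass $\frac12$ on the segments $\Sigma_i/g$ with $i\equiv\eps \pmod 2$.
\end{lem}

\begin{proof}
The marginals have no atoms, so \eqref{near} passes to the limit. Thus no
interval in $\supp\mu$ is strictly nested with one in $\supp\mu^*$. Also, the
pairs in which the first interval lies inside the second have
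$(\mu\times\mu)$-measure $\frac14$ per period.

Put $R(t)=\int_0^t\varphi(-\tau)\,d\tau$, so that $R(t+2)=R(t)+1$. For a given
interval $(x,y)$, the sets $\{x<x'<y\}$ and $\{x'<y<y'\}$ differ, up to null
sets, only by intervals $(x',y')$ nested with $(x,y)$. Their $\mu^*$-measures are
$R(y)-R(x)$ and $\frac12$. Therefore
\begin{equation}\label{half}
R(y)-R(x)=\tfrac12
\end{equation}
whenever the intervals nested with $(x,y)$ form a $\mu^*$-null set. In particular
\eqref{half} holds on $\supp\mu$.

It follows that the image of $\varphi\,dt$ under $R$, viewed as a probability
measure on $\mathbb R/\ZZ$, is invariant under translation by $\frac12$. So the
masses $m_1,m_2,\dots$ of its atoms are at most $\frac12$. It also follows that
two nested intervals in $\supp\mu$ have the same value of $R(x)$. Hence
\[
\tfrac14\le\tfrac12\sum m_i^2\le\tfrac14 .
\]
So there are exactly two atoms, both of mass $\frac12$, and almost all pairs of
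intervals with the same $R(x)$ are nested.

On the fibre of $R$ over an atom we have $\varphi(-t)=0$, hence $\varphi(t)=1$,
so this fibre has length $\frac12$. Between two consecutive such fibres
$\varphi=0$ and $R$ grows by $\frac12$, so they are $\frac12$ apart. Thus
$\varphi$ is the indicator function of $[t_0,t_0+\frac12]+\ZZ$. The relation
$\varphi(t)+\varphi(-t)=1$ forces $t_0\in\frac12\ZZ$. The intervals starting in
one fibre end in the next, have uniform marginals, and are pairwise nested. This
determines $\mu$.
\end{proof}

From now on an interval of $\cM$ is called \emph{regular} if it is regular of
some index $i\equiv\eps$. Let $t$ be the number of the other, \emph{irregular},
intervals per period. Then $t=o(g)$.

\begin{lem}\label{repair}
There are a constant $\gamma>0$ and, for large $g$, a system $C$ such that
\[
n^2+Y-\tfrac12X+\tfrac12\Delta\le E_\eps(C)-\gamma gt .
\]
For $i\equiv\eps$, the starts of the regular intervals of index $i$ differ from
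$C_i$ in $O(t)$ elements, and their ends differ from $C_{i+2}$ in $O(t)$
elements.
\end{lem}

\begin{proof}
\emph{Step 1: irregular intervals.} For a point $T=(x,y)$ of the strip, let
$e(T)$ and $e^*(T)$ be the $\mu$-measure and the $\mu^*$-measure of the set of
intervals nested with $T$. These functions are continuous. We claim that
$e(T)-\frac12e^*(T)<\frac12$ for $T\notin\supp\mu$.

Use the coordinates $\hat x=\int_0^x\varphi$ and
$\hat y=\int_0^y\varphi-\frac12$. In them $\mu$ lives on the antidiagonals of the
squares $[\frac l2,\frac{l+1}2]^2$, and $|\hat y-\hat x|\le\frac12$. If
$(\hat x,\hat y)$ lies in the $l$-th square, then
$e(T)=\frac12-|\hat x+\hat y-l-\frac12|$. If it lies in no square, then
$e(T)=|\hat y-\hat x|$. So $e(T)\le\frac12$, and equality implies that
$T\in\supp\mu$ or $|\hat y-\hat x|=\frac12$. In the second case $\varphi$
vanishes on $(x,y)$ or on $(y,x+2)$. If also $e^*(T)=0$, then this interval has
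length $\frac12$ by \eqref{half}, so $T$ is an endpoint of one of the segments of
$\supp\mu$. This proves the claim.

By compactness, there is a $\gamma>0$ with
$e(T/g)-\frac12e^*(T/g)\le\frac12-2\gamma$ for all irregular $T\in\cM$. Since the
marginals of $\mu$ have no atoms, the numbers of intervals of $\cM$ and of
$\cM^*$ nested with $T$ are $g\,e(T/g)+o(g)$ and $g\,e^*(T/g)+o(g)$, uniformly in
$T$.

\emph{Step 2: regular intervals.} Let $c'_x$ be the smaller of the numbers of
regular intervals starting and ending at $x$. Then
$\sum_{x\bmod 2g}(c_x-c'_x)\le2t$. For $i\equiv\eps$, let $C_i'$ consist of the
blocks $x$ within $\delta$ of $Q_i$, with multiplicities $c'_x$, and put
$C'_{-1-i}=-C'_i$.

Let $n_i$ be the number of regular intervals of index $i$. They all contain the
middle of $Q_{i+1}$, so $n_i\le n$ by (P3). As $n_\eps+n_{\eps+2}=2n-t$, we get
$\binom{n_\eps}2+\binom{n_{\eps+2}}2\le2\binom n2-t(n-t)$. Two regular intervals
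contribute to $Y$ at most once, and only if they have the same index and
different ends. Therefore
\[
Y\le2\binom n2-\sum_{x\bmod 2g}\binom{c'_x}2
+\sum_{T\text{ irregular}}\Big(g\,e(T/g)-\frac g2+o(g)\Big),
\]
where the last sum is over one period.

An inversion of $C'$ gives a pair of regular intervals in $\cM\times\cM^*$ with
consecutive indices and inverted starts. It also gives such a pair with inverted
ends. By \eqref{sum}, starts and ends cannot both be inverted. So these
$2\Inv(C')$ pairs are nested and distinct. Adding the nested pairs with exactly
one irregular member gives
\[
2X\ge2\Inv(C')+2\sum_{T\text{ irregular}}\big(g\,e^*(T/g)-o(g)\big).
\]
Combining the two estimates,
\begin{equation}\label{prelim}
Y-\tfrac12X\le2\binom n2-\sum_{x\bmod 2g}\binom{c'_x}2-\tfrac12\Inv(C')
-t\,(2\gamma g-o(g)).
\end{equation}

\emph{Step 3: completing $C'$.} There are $O(t)$ elements of $\Omega$ per period
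missing from $C'$. Put each of them into a $C_i'$ such that it lies in $Q_i$,
respecting the symmetries. The parts then have $n+O(t)$ elements. Make their
sizes equal by moving the $O(t)$ largest elements of $C'_0$ to $C_1'$, or the
$O(t)$ smallest elements of $C_1'$ to $C_0'$, again symmetrically. The result is
a system $C$.

By Lemma \ref{limit}, all but $o(g)$ elements of $C'_i$ lie in $Q_i$, and every
element added to it is within $o(g)$ of $Q_i$. So each added element creates only
$o(g)$ inversions. It raises $\sum\binom{c'_x}2$ by at most $K=o(g)$. Finally
$\Delta=\Delta_\eps(C)+O(t)$, by the remark after \eqref{sum}. Now \eqref{prelim}
gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For even $g$ the theorem follows from Lemmas \ref{repair} and \ref{values}. Let
$g$ be odd and $w=z_a\le g/2$. In view of the term $\gamma gt$, it suffices to
show that
\[
E_\eps(C)+\kappa\le\max(\Du(k),\Ds(k))+O(t).
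\]

\emph{Case $\eps=0$, $w\ge g/10$.} By \eqref{sum}, a regular interval starting at
$w$ ends before $2g-w$, and one starting at $-w$ ends before $w$. These intervals
are not vertices of the graph. As $c_w+c_{-w}=k_a-1$, we get
$\kappa\le2n-(k_a-1)+t$. Now use Lemma \ref{values} and \eqref{insert}.

\emph{Case $\eps=0$, $w<g/10$.} The regular intervals of index $0$ starting after
$w$ are not vertices, so $\kappa\le2n-g/3$ for large $g$. On the other hand
$\Du(h)+2n=\Du(k)+O(K)$. Indeed, in passing from $h$ to $k$ the terms $s(\cdot)$
of a block change by at most a constant times its size, and only blocks within
$O(K)$ of $0$ or $g$ have non-zero terms. So $E_0(C)+\kappa<\Du(k)$.

\emph{Case $\eps=1$, $w>g/4$.} By \eqref{sum}, the regular members of $A_1^\circ$
have index $-1$ and those of $A_2^\circ$ have index $1$. Write $-u$ for the start
of an interval of index $-1$, and $2g-u'$ for the end of an interval of index
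$1$. For regular vertices $u,u'\in[-\delta,w]$, and by \eqref{sum} they are
adjacent whenever
\begin{equation}\label{adj}
0<u+u'<g-4\delta .
\end{equation}
Every regular interval of index $\mp1$ whose parameter lies in $(2\delta,w]$ is a
vertex of $A_1^\circ$ or $A_2^\circ$. By Lemma \ref{limit}, both sets have
$w+o(g)$ elements at most, and each regular vertex has at least $w-6\delta-o(g)$
regular neighbours. This is more than half of the other side. By K\"onig's
theorem, the graph on the regular vertices has a matching which covers its
smaller side. Since $|A_1^\circ|=|A_2^\circ|$, Lemma \ref{kappa} gives
$\kappa\le n+t$. Hence $E_1(C)+\kappa\le\Ds(k)+t$.

\emph{Case $\eps=1$, $w\le g/4$.} If $w=0$, then $A_1$ is empty, so $\kappa=n$
and we are done. Let $w>0$, and keep the parameters $u,u'$. Up to $O(t)$
elements, $A_1^\circ$ is indexed by the $u\in C_0$ with $-w<u\le w$, and $A_2$
contains vertices indexed by the $u'\in C_0$ with $u'\le w$. By \eqref{adj} they
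are adjacent if $u+u'>0$.

Let $\pi$ be the number of elements of $C_0$ in $(0,w]$. Match $\min(h_0,\pi)$
zeros with positive elements in both directions, and match the other positive
elements with themselves. By Lemma \ref{kappa},
\[
\kappa\le n+\lambda+(h_0-\pi)_++O(t).
\]
If $\lambda=0$ then $\pi\ge h_a$, so in all cases
$(h_0-\pi)_+\le(h_0-h_a)_++h_0\lambda$. Lemma \ref{values} now gives
\[
E_1(C)+\kappa\le n+\Ds(k-\mathbf e_a)+(k_0-k_a+1)_++O(t).
\]
If $k_0<k_a$ we are done. Otherwise $k_0\ge k_a\ge1$. Take a minimizer for
$\Ds(k-\mathbf e_a)$. By \eqref{local} it has $\beta_b=0$ for $b\le a$. Raising
$\alpha_a$ by one gives an admissible choice for $k-\mathbf e_0$, and therefore
\[
\Ds(k-\mathbf e_0)\ge\Ds(k-\mathbf e_a)+(2k_0-1)-(k_a-1)
\ge\Ds(k-\mathbf e_a)+k_0-k_a+1.
\]
So $E_1(C)+\kappa\le\Ds(k)+O(t)$ here too.
\end{proof}

\begin{cor}\label{uniform}
For all $g$ and $J$, with an absolute implied constant,
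\[
\dim\cS_J=\frac12\Big(g^2-\sum_{a=0}^rk_a^2\Big)+O(K^2)+
\begin{cases}g/2&g\text{ even},\\0&g\text{ odd}.\end{cases}
\]
\end{cor}

\begin{proof}
This is trivial if $K>cg$. Otherwise apply Theorem \ref{main}. The terms
$s(\cdot)$ in $\Du$ add up to $O(K^2)$. By \eqref{local}, the minimum in the
definition of $\Ds(h)$ is $\sum_a\binom{h_a}2+O(K^2)$.
\end{proof}

\begin{example}
Fix $m\ge2$ and let $g$ be large.

(a) Let $J$ be obtained from $I$ by deleting $m-1$ consecutive elements near
$g/4$. Then $\dim\cS_J=g^2/2-\binom m2$ for even $g$, but
$\dim\cS_J=\binom g2-\binom{m-1}2$ for odd $g$. In the odd case this exceeds
$\Du(k)$ by $m-1$.

(b) Let $2m$ divide $g$, and let $J=I\cap m\ZZ$. By \cite[\S4]{GH}, every
supersingular KR stratum in $\cA_J$ has dimension at most
$g^2/2-\frac gm\binom m2$. Taking $\beta_a=\alpha_{a+1}=l$ in the two blocks next
to $g/2$ shows that $\Ds(k)$ exceeds this number by at least
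$\max_l(2lm-3l^2)=\lfloor m^2/3\rfloor$.
\end{example}

\section{Failure of equidimensionality}

This section does not depend on the constant $c$.

\begin{thm}\label{nonequi}
If $g\ge3K+9$, then $\cS_J$ is not equidimensional.
\end{thm}

\begin{proof}
Let $D\subset N$ be a self-dual Dieudonn\'e lattice with $F^2D=pD$. Every flag of
type $k$ in $D/FD$ gives a point of $\cX_J$. Hence
\[
\dim\cX_J\ge\tfrac12\Big(g^2-\sum k_a^2\Big)\ge\tfrac12g(g-K).
\]

For a Dieudonn\'e lattice $M$ let $a(M)=\dim M/(FM+VM)$, its minimal number of
generators. If $M'\subset M$ has colength one, then $a(M)\le a(M')+1$. Since
$a(M^\vee)=a(M)$, also $a(M')\le a(M)+1$. Consider the open subset
\[
\cX^\circ=\{\Lambda\in\cX_J: a(\Lambda_j)\le3\text{ for all }j\in J\}.
\]
Every chain of any type extends to a point of $\cX_I$. Indeed, $F$ and $V$ are
nilpotent on its successive quotients, and in the self-dual quotients every line
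is isotropic.

By \cite{LO} there is a self-dual $\Lambda_0$ with $a(\Lambda_0)=1$. The modules
$\Lambda_0/F\Lambda_0$ and $F\Lambda_0/p\Lambda_0$ are then uniserial, and
$p\Lambda_0$ is cyclic. So every Dieudonn\'e lattice between $p\Lambda_0$ and
$\Lambda_0$ is generated by three elements. Hence $\cX^\circ$ is non-empty.

On the inverse image of $\cX^\circ$ in $\cX_I$ we have
$a(\Lambda_i)\le3+\operatorname{dist}(i,J)$. The lattice $\Lambda_0$ varies in a
space of dimension $\lfloor g^2/4\rfloor$. Given $\Lambda_i$, the lattice
$\Lambda_{i+1}$ varies in a projective space of dimension $a(\Lambda_i)-1$.
Summing over the gaps of $J$ gives
$\sum_{i=0}^{g-1}\operatorname{dist}(i,J)\le(g+1)K/4$. Therefore
\[
\dim\cX^\circ\le\frac{g^2}4+2g+\frac{(g+1)K}4 .
\]
For $g\ge3K+9$ this is less than $\frac12g(g-K)$. So no irreducible component
meeting $\cX^\circ$ has maximal dimension.
\end{proof}

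\end{document}
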